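\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}

\title{Tropical eigenvector map and annihilating particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof, valid in every genus, that the generic isolevel
set of the ultra-discrete periodic Toda lattice is isomorphic to the Jacobian
of its tropical spectral curve. We describe the tropical eigenvector map by
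the collision points of annihilating particles on a line, and invert it by
reversing time. One interpolation formula then identifies the image of the
isolevel set. We also show that the isomorphism preserves lattice points and
linearizes the time evolution.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%

\subsection{Background and overview}

In \cite{IT08}, Inoue and Takenawa related the generic isolevel set $\T_C$ of
the ultra-discrete periodic Toda lattice (UD-pToda) to the Jacobian of a
tropical curve $\Gamma$ of genus $g$. They used an eigenvector map $\psi$ and
the Abel-Jacobi map $\eta$:
$$
 \T_C \stackrel{\psi}{\longrightarrow} \D^g(\Gamma)
 \stackrel{\eta}{\longrightarrow} J(\Gamma).
$$
They proved that $\psi$ is bijective for $g\le 2$ by computing its inverse,
wrote down $\psi$ for $g=3$, and treated $\eta$ for $g\le 3$ by dissecting a
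fundamental domain. For general $g$ they announced the bijectivity of $\eta$
and conjectured $\T_C\simeq J(\Gamma)$.

They later established this isomorphism \cite{IT09b} by a map in the opposite
direction, built from tropical theta functions. That proof rests on a tropical
Fay identity, derived in \cite{IT09a} from the asymptotics of abelian
integrals, and on a study of the domains of linearity of the theta function.
Recently George \cite{G26} tropicalized the theta function formula for general
dimer models, and announced work with Galashin on the forward transform.

In this paper we prove directly that $\psi$ and $\eta$ are bijective for all
$g$. The main point is to define $\psi$ on all states at once, without
reference to a curve. Then $\psi$ lists the $g$ collision points of $2g+1$
annihilating particles, and any $g$ points of the plane can be prescribed,
because the motion can be run backwards. The only remaining question is which
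$g$-tuples come from $\T_C$, and Lemma \ref{lem:interp} answers it. The proof
uses no theta functions, no limiting procedure and no result from the
literature.

Several ingredients have earlier sources. The contraction \eqref{eq:contract}
is a real-valued form of the $10$-elimination for the box and ball system
\cite{YYT03,MIT06,Ta14}. Undoing an elimination from recorded positions is the
principle of rigged configurations \cite{KTT06,KS09,KNTW17}. The first formula
of Lemma \ref{lem:interp} is an open-chain version of a theorem of Iwao and
Tokihiro \cite{IwTo07} and Takagi \cite{Ta14}, and we prove it by the familiar
greedy exchange for matchings on a path. The second is a tropical counterpart
of the Lagrange interpolation used for periodic Jacobi matrices \cite{vM76}.
The elements of $\D^g(\Gamma)$ are the break divisors of $\Gamma$, so the
bijectivity of $\eta$ is a case of a theorem of Mikhalkin and Zharkov
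\cite{MZ08} (see \cite{ABKS14} for its integral version). We include a short
direct proof of this case.

\subsection{UD-pToda and its spectral curve}

Fix $g\ge1$ and write a state as
$$
 B=(B_0,B_1,\dots,B_{2g+1})=(Q_1,W_1,\dots,Q_{g+1},W_{g+1})\in\R^{2g+2}.
$$
The phase space $\T$ is given by $\sum Q_j<\sum W_j$. With $j$ taken modulo
$g+1$, the time evolution $T:(Q,W)\mapsto(\hat Q,\hat W)$ is
\begin{equation}\label{eq:toda}
 \hat Q_j=\min[W_j,\,Q_j+r_{j-1}],\qquad \hat W_j=Q_{j+1}+W_j-\hat Q_j,
\end{equation}
where $r_j=\max_{0\le k\le g}\sum_{l=0}^{k-1}(Q_{j-l}-W_{j-l})$.
Call $M\subset\Z/(2g+2)\Z$ {\it sparse} if it contains no two consecutive
elements. The conserved quantities of $T$ are (see \cite[\S2.2]{Ta14})
\begin{equation}\label{eq:C}
 C_{-1}(B)=\sum_n B_n,\qquad
 C_{g+1-k}(B)=\min_{\substack{M\text{ sparse}\\ |M|=k}}\ \sum_{n\in M}B_n
 \quad(1\le k\le g+1).
\end{equation}
In particular $C_0(B)=\min[\sum Q_j,\sum W_j]$. The isolevel set
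$\T_C\subset\T$ consists of the states for which these quantities take given
values $C=(C_{-1},\dots,C_g)$.

Put $L=C_{-1}$, $\lambda_0=C_g$ and $\lambda_k=C_{g-k}-C_{g-k+1}$ for
$1\le k\le g$. As in \cite{IT08}, $C$ is {\it generic} if
$$
 \lambda_0<\lambda_1<\dots<\lambda_g,\qquad L>2C_0 .
$$
We do not need the normalization $C_g=0$ made there. For generic $C$ let
$$
 F(X)=\min[(g+1)X,\ gX+C_g,\ \dots,\ X+C_1,\ C_0]
     =\sum_{k=0}^g\min[X,\lambda_k].
$$
The curve $\Gamma$ is the union of the bounded edges of the corner locus of
$\min[2Y,Y+F(X),L]$. It is a ladder. Its two rails are $Y=F(X)$ and $Y=L-F(X)$
for $\lambda_0\le X\le\lambda_g$. Its rung $e_k$ ($0\le k\le g$) joins
$$
 O_k=(\lambda_k,F(\lambda_k))\quad\text{to}\quad
 O_k'=(\lambda_k,L-F(\lambda_k)).
$$
Length is measured by $X$ on the rails and by $Y$ on the rungs, so $e_k$ has
length $p_k=L-2F(\lambda_k)>0$.

Let $\alpha_k$ ($1\le k\le g$) be the counterclockwise cycle through $e_{k-1}$
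and $e_k$. Let $\langle\ ,\ \rangle$ be the bilinear form on paths given by the
signed length of their common part. The matrix
$K=(\langle\alpha_k,\alpha_l\rangle)$ is symmetric and tridiagonal, with
$$
 K_{kk}=p_{k-1}+p_k+2(\lambda_k-\lambda_{k-1}),\qquad K_{k,k+1}=-p_k .
$$
The Jacobian and the Abel-Jacobi map are
$$
 J(\Gamma)=\R^g/K\Z^g,\qquad
 \eta(P_1+\dots+P_g)=\sum_{j=1}^g
 \bigl(\langle\gamma_j,\alpha_k\rangle\bigr)_{1\le k\le g},
$$
where $\gamma_j$ is a path from $O_0$ to $P_j$. Another base point would only
translate $\eta$. Finally, $\D^g(\Gamma)$ is the set of divisors
$P_1+\dots+P_g$ with $P_k\in\alpha_k$ for all $k$ and with at most one point in
the interior of each rung.

\subsection{Main result}

The eigenvector map $\psi$ is given in Definition \ref{def:psi}.

\begin{theorem}\label{thm:main}
Let $g\ge1$ and let $C$ be generic.
\\
{\rm (i)} The piecewise-linear maps $\psi:\T_C\to\D^g(\Gamma)$ and
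$\eta:\D^g(\Gamma)\to J(\Gamma)$ are homeomorphisms. Thus
$\pi=\eta\circ\psi$ gives $\T_C\simeq J(\Gamma)$.
\\
{\rm (ii)} If $C\in\Z^{g+2}$, then $\pi$ maps $\T_C\cap\Z^{2g+2}$ bijectively
onto $\Z^g/K\Z^g$. In particular $\T_C$ has $\det K$ lattice points.
\end{theorem}

This contains the isomorphisms proved in \cite{IT08} and both of its numbered
conjectures.

\subsection{Content}

In \S2 we treat $\eta$. In \S3.1--3.3 we treat $\psi$ and finish the proof of
Theorem \ref{thm:main}. In \S3.4 we check that $\psi$ is the ultra-discrete
limit of the classical eigenvector map and recover the formulas of
\cite{IT08}. In \S4, which is not needed for Theorem \ref{thm:main}, we show
that $\pi$ turns $T$ into a translation.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Divisors and tropical Jacobian}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Abel-Jacobi map in coordinates}

Let $P_k(t)$, $t\in\R$, run around $\alpha_k$ at unit speed with
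$P_k(0)=O_{k-1}$. For $1\le k<g$, let $f_k^+(t)$ and $f_{k+1}^-(t)$ be the times
that $P_k$ and $P_{k+1}$ respectively spend on their shared rung $e_k$ between
$0$ and $t$, counted negatively if $t<0$. These functions are continuous and
nondecreasing. Put $f_0^+=f_1^-=f_g^+=f_{g+1}^-=0$.

The point $P_k$ goes up $e_k$ and $P_{k+1}$ goes down. Hence for
$t=(t_1,\dots,t_g)$ we have
$\eta(\sum P_k(t_k))=\eta(\sum O_{k-1})+E(t)$, where
\begin{equation}\label{eq:E}
 E(t)_k=t_k-f^+_{k-1}(t_{k-1})-f^-_{k+1}(t_{k+1}).
\end{equation}
Adding a full turn $K_{kk}$ to $t_k$ adds the $k$-th column of $K$ to $E(t)$.

\subsection{Bijectivity}

We call a divisor {\it integral} if its points lie in $\Z^2$.

\begin{proposition}\label{prop:eta}
The map $\eta:\D^g(\Gamma)\to J(\Gamma)$ is bijective. If $C\in\Z^{g+2}$, it
maps the integral divisors onto $\Z^g/K\Z^g$.
\end{proposition}

\begin{proof}
{\it Surjectivity.} Let $z\in\R^g$ and $u=n(K_{11},\dots,K_{gg})$. The row sums
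of $K$ are positive, so $E(-u)\le z\le E(u)$ componentwise for a large integer
$n$. The map $t\mapsto z+t-E(t)$ preserves the componentwise order by
\eqref{eq:E}, and therefore maps the box $[-u,u]$ into itself. The iterates of
$u$ decrease to a fixed point $t$, and $E(t)=z$.

If $P_k$ and $P_{k+1}$ both lie in the interior of $e_k$, increase $t_k$ and
$t_{k+1}$ equally until one of the points reaches an end of $e_k$. This does
not change $E(t)$. Doing so for each such rung gives an element of
$\D^g(\Gamma)$.

If $C$ and $z$ are integral, both steps keep $t$ in $\Z^g$, so the divisor is
integral. Conversely, an integral divisor has $t\in\Z^g$ and so
$E(t)\in\Z^g$.

{\it Injectivity.} Take two elements of $\D^g(\Gamma)$ with the same image.
After adding full turns, their parameters satisfy $E(t)=E(t')$. Put
$\delta_k=|t_k-t_k'|$ and $\delta_k^\pm=|f_k^\pm(t_k)-f_k^\pm(t_k')|$. Then
$$
 \delta_k^-+\delta_k^+\ \le\ \delta_k\ \le\ \delta_{k-1}^++\delta_{k+1}^-,
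$$
by the definition of $f_k^\pm$ and by \eqref{eq:E}. The two outer expressions
have the same sum over $k$, so equality holds throughout. The left equality
says that $P_k$, if it moves at all between $t_k$ and $t_k'$, stays on a single
shared rung. The equality of the outer expressions gives
$\delta_k^+=\delta_{k+1}^-$ by induction on $k$.

Thus the moving points form disjoint pairs $P_k,P_{k+1}\in e_k$. For such a
pair \eqref{eq:E} gives $t_k-t_k'=t_{k+1}-t_{k+1}'$, so its midpoint is the same
in both divisors. In each divisor one point of the pair is an end of $e_k$, and
such an unordered pair is determined by its midpoint. The divisors are
therefore equal.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Isolevel set and eigenvector map}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Annihilating particles}

In \S3.1 and \S3.2 the state $B\in\R^{2g+2}$ is arbitrary, and $g=0$ is
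allowed. We call $1,\dots,2g$ the {\it inner} indices and put
$S_n=B_0+\dots+B_n$.

Regard $X$ as time and $Y$ as height. For $X\ll0$, place particles
$0,1,\dots,2g$ at the heights
\begin{equation}\label{eq:lines}
 Y=S_n+(g-n)X\qquad(0\le n\le 2g),
\end{equation}
so that the gap between particles $n-1$ and $n$ is $B_n-X$. They move by two
rules.
\begin{enumerate}
\item When $2h+1$ particles are present, their velocities are
 $h,h-1,\dots,-h$ from bottom to top.
\item When two particles meet, both disappear and the point $(X,Y)$ is
 recorded. If $m$ particles meet at one point, $\lfloor m/2\rfloor$ pairs
 disappear and the point is recorded $\lfloor m/2\rfloor$ times.
\end{enumerate}
Neighbours always approach each other at unit speed. So in the end one particle
is left, at rest, and $g$ points have been recorded.

\begin{definition}\label{def:psi}
We set $\psi(B)=P_1+\dots+P_g\in\Sym^g(\R^2)$, where $P_j=(X_j,Y_j)$ are the
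recorded points, numbered so that $X_1\le\dots\le X_g$.
\end{definition}

The map can be computed recursively. If $B_i$ is a smallest inner entry, then
particles $i-1$ and $i$ collide first, at
\begin{equation}\label{eq:first}
 X_1=B_i,\qquad Y_1=S_i+(g-i)X_1 .
\end{equation}
Define a state with two fewer entries by
\begin{equation}\label{eq:contract}
 B'=(B_0,\dots,B_{i-2},\ B_{i-1}-B_i+B_{i+1},\ B_{i+2},\dots,B_{2g+1}).
\end{equation}
Its inner entries are at least $X_1$. Its partial sums are $S_n'=S_n$ for
$n<i-1$ and $S'_{n-2}=S_n-2X_1$ for $n>i$. So at time $X_1$ the other particles
of $B$ are those of $B'$ raised by $X_1$, and
\begin{equation}\label{eq:rec}
 \psi(B')=\sum_{j=2}^g\,(X_j,\,Y_j-X_1).
\end{equation}

A given sequence of choices of $i$ is valid on a closed polyhedral cone, where
the $P_j$ are linear in $B$ with integer coefficients. Hence $\psi$ is
continuous and piecewise linear, and sends integral states to integral
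divisors. Passing to $B'$ lowers both $\sum Q_j$ and $\sum W_j$ by $X_1$. By
induction, the last particle therefore rests at height $\sum Q_j$.

\begin{example}
For $B=(1,1,2,2,0,1)$ the initial heights are $1+2X$, $2+X$, $4$, $6-X$,
$6-2X$. The top two particles meet at $(0,6)$. The others continue as $1+X$,
$2$, $4-X$, and the lower two meet at $(1,2)$. Thus $\psi(B)=(0,6)+(1,2)$, and
the last particle rests at height $3=Q_1+Q_2+Q_3$.
\end{example}

\begin{lemma}\label{lem:reverse}
For all $a,b\in\R$, the map $\psi$ is a bijection from
$\{B\mid\sum Q_j=a,\ \sum W_j=b\}$ onto $\Sym^g(\R^2)$. If $a,b\in\Z$, integral
divisors come from integral states.
\end{lemma}

\begin{proof}
Given $D\in\Sym^g(\R^2)$, start at $X\gg0$ with one particle at height $a$. Let
$X$ decrease under rule (1), and create two particles at each point of $D$,
counted with multiplicity. Neighbours now move apart, so no other meetings
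occur. For $X\ll0$ the heights have the form \eqref{eq:lines}, and
$S_0,\dots,S_{2g}$ together with $S_{2g+1}=a+b$ determine a state $B$.

Read forwards, this is the motion of $B$, so $\psi(B)=D$ and $\sum Q_j=a$. The
motion of any preimage of $D$, read backwards, is the one just constructed, so
$B$ is unique. Since the velocities are integers, integral data give integral
$S_n$.
\end{proof}

\subsection{Interpolation formula}

Give a sparse set $M$ the weight $w(M)=\sum_{n\in M}(B_n-X)$, and put
$$
 F_B(X)=(g+1)X+\min_M w(M),\qquad
 G_B(X)=gX+\min_{M\subset\{1,\dots,2g\}}w(M).
$$
By \eqref{eq:C}, $F_B(X)=\min[(g+1)X,\ gX+C_g(B),\dots,C_0(B)]$. The next lemma
recovers $F_B$ from the collision points.

\begin{lemma}\label{lem:interp}
We have $G_B(X)=\sum_{j}\min[X,X_j]$, and $\Phi_B=F_B-G_B$ is given by
\begin{equation}\label{eq:interp}
 \Phi_B(X)=\min\bigl[X,\ \kappa,\ h_1(X),\dots,h_g(X)\bigr],
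\end{equation}
where $\kappa=C_0(B)-\sum_jX_j$ and
$$
 h_j(X)=\min[Y_j,\ C_{-1}(B)-Y_j]-G_B(X_j)+\max[0,X-X_j].
$$
\end{lemma}

\begin{proof}
We use induction on $g$. For $g=0$ we have $G_B=0$ and $F_B=\min[X,B_0,B_1]$,
as claimed. For $g\ge1$ take $i$ and $B'$ as in \eqref{eq:contract}, and put
\begin{align*}
 c_-&=Y_1-gX_1=B_0+\sum_{0<n<i}(B_n-X_1),\\
 c_+&=C_{-1}(B)-Y_1-gX_1=B_{2g+1}+\sum_{i<n\le 2g}(B_n-X_1),
\end{align*}
and $h_\pm(X)=c_\pm+\max[0,X-X_1]$. It is enough to prove
\begin{equation}\label{eq:step}
 G_B=G_{B'}+\min[X,X_1],\qquad \Phi_B=\min[\Phi_{B'},h_-,h_+].
\end{equation}
Indeed, the first identity gives the formula for $G_B$, whence
$h_1=\min[h_-,h_+]$. Together with \eqref{eq:rec} it also shows that
$\kappa,h_2,\dots,h_g$ are the same for $B'$ as for $B$.

{\it The case $X\le X_1$.} No inner index has negative weight, so $G_B=gX$ and
$\Phi_B=\min[X,B_0,B_{2g+1}]$, and likewise for $B'$. If $i=1$ then
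$c_-=B_0\le B_0'$, and if $i>1$ then $B_0'=B_0\le c_-$. In both cases
$B_0=\min[B_0',c_-]$. The same holds at the other end, and \eqref{eq:step}
follows.

{\it The case $X\ge X_1$.} Let $N=\{i-1,i,i+1\}$. Call a sparse set $M$
{\it regular} if $M\cap N$ is $\{i\}$ or $\{i-1,i+1\}$. Regular sets correspond
bijectively to the sparse sets $M'$ for $B'$, the merged entry being omitted in
the first case and used in the second. We have $w(M)=w(M')+X_1-X$, and $M$
consists of inner indices if and only if $M'$ does.

If $M$ is not regular, replace $M\cap N$ by $\{i\}$. Since $B_i\le X$ and $B_i$
is a smallest inner entry, this does not increase the weight, unless
$M\cap N=\{0\}$ with $i=1$, or $M\cap N=\{2g+1\}$ with $i=2g$. These exceptions
play no role in $G_B$, so $G_B=G_{B'}+X_1$.

To $F_B$ the regular sets contribute $F_{B'}+X_1=G_B+\Phi_{B'}$. For $i=1$ an
exceptional set is the union of $\{0\}$ and any sparse subset of
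$\{3,\dots,2g\}$, so these sets contribute $B_0+X+G_{B'}=G_B+h_-$. For $i>1$ the
term $h_-$ in \eqref{eq:step} is redundant: we have
$\Phi_{B'}(X_1)\le B_0'\le c_-$, and $\Phi_{B'}$ has slopes at most $1$ by
induction. The same applies to $h_+$, according as $i=2g$ or $i<2g$. This
proves \eqref{eq:step}.
\end{proof}

\subsection{Image of the isolevel set}

Fix a generic $C$. Then $\T_C$ lies in the affine space
$$
 \A=\Bigl\{B\ \Big|\ \sum Q_j=C_0,\ \sum W_j=L-C_0\Bigr\}\subset\T .
$$

\begin{proposition}\label{prop:image}
A state $B\in\A$ belongs to $\T_C$ if and only if $\psi(B)\in\D^g(\Gamma)$.
\end{proposition}

\begin{proof}
The function $F$ takes each of the slopes $0,\dots,g+1$ on an interval. So
$B\in\T_C$ is equivalent to $F_B=F$, that is, to $\Phi_B=\varphi$, where
$$
 \varphi(X)=F(X)-G_B(X)=\sum_{k=0}^g\min[X,\lambda_k]-\sum_{j=1}^g\min[X,X_j].
$$
By \eqref{eq:interp}, $\Phi_B$ has only the slopes $0$ and $1$. The same is true
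of $\varphi$ exactly when
$$
 \lambda_0\le X_1\le\lambda_1\le\dots\le X_g\le\lambda_g .
$$
This interlacing also holds if $\psi(B)\in\D^g(\Gamma)$, so we may assume it.
Then $\varphi$ is a staircase, equal to $X$ for $X\ll0$ and to $\kappa$ for
$X\gg0$. Call $\xi$ a {\it convex corner} if the slope of $\varphi$ changes from
$0$ to $1$ at $\xi$. We claim that $\Phi_B=\varphi$ if and only if
\begin{itemize}
\item[(a)] $h_j(X_j)\ge\varphi(X_j)$ for every $j$, and
\item[(b)] every convex corner is an $X_j$ for which equality holds in (a).
\end{itemize}
Indeed, since the slopes of $\varphi$ are $0$ and $1$, (a) says that every term
of \eqref{eq:interp} is at least $\varphi$ everywhere. A term touching $\varphi$
from above at a convex corner must bend there, so (b) is necessary. Conversely,
the $h_j$ in (b) agrees with $\varphi$ on both linear pieces adjacent to the
corner. Every bounded piece is adjacent to a convex corner, and the two
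unbounded pieces are given by $X$ and $\kappa$. This proves the claim.

Now (a) reads $F(X_j)\le Y_j\le L-F(X_j)$. It says that $P_j$ lies in the closed
polygon bounded by $\alpha_j$, and equality means that $P_j$ is on a rail. The
convex corners are of two kinds: $\xi=X_j$ with $\lambda_{j-1}<X_j<\lambda_j$,
and $\xi=X_j=X_{j+1}=\lambda_j$. For the first kind, (b) keeps $P_j$ out of the
interior of its polygon. For the second, it says that $P_j$ and $P_{j+1}$ are
not both in the interior of $e_j$. These are the conditions defining
$\D^g(\Gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:reverse} and Proposition \ref{prop:image}, $\psi$ is a
bijection from $\T_C$ onto $\D^g(\Gamma)$, and for integral $C$ it matches
integral states with integral divisors. Proposition \ref{prop:eta} gives the
corresponding statements for $\eta$. The set $\T_C$ is compact, being closed in
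$\A$ with all $B_n\ge C_g$. Both maps are continuous with Hausdorff targets, so
they are homeomorphisms.
\end{proof}

\subsection{Comparison with the ultra-discrete limit}

Put $I_m=e^{-Q_m/\varepsilon}$, $V_m=e^{-W_m/\varepsilon}$, $a_m=I_{m+1}+V_m$ and
$b_m=I_mV_m$. Let $\Delta_{k,l}(x)$ be the tridiagonal determinant with diagonal
$x+a_k,\dots,x+a_l$, superdiagonal $1,\dots,1$ and subdiagonal
$b_{k+1},\dots,b_l$. An empty determinant is $1$. The eigenvector divisor of the
Lax matrix used in \cite{IT08} consists of the $g$ points $(x_j,y_j)$ with
$$
 \Delta_{1,g}(x_j)=0,\qquad y_j=b_1\Delta_{2,g}(x_j).
$$

The polynomial $\Delta_{k,l}$ is the sum of all products of pairwise
non-adjacent terms of $(V_k,I_{k+1},\dots,V_l,I_{l+1})$, a product of $d$ terms
being multiplied by $x^{l-k+1-d}$ \cite[\S2.1]{Ta14}. So its tropicalization
$G_{k,l}$ is the function $G$ of \S3.2 for the inner entries
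$B_{2k-1},\dots,B_{2l}$.

Until it meets a neighbour, particle $2m-1$ separates the others into two
groups whose gaps evolve independently. By Lemma \ref{lem:interp}, the
collisions below it occur at the break points of $G_{1,m-1}$ and those above it
at the break points of $G_{m+1,g}$. Each of the former raises its velocity by
$1$, and each of the latter lowers it by $1$. Its height is therefore
\begin{equation}\label{eq:traj}
 Y^m(X)=S_{2m-1}+G_{m+1,g}(X)-G_{1,m-1}(X).
\end{equation}

\begin{proposition}
If $B_1,\dots,B_{2g}$ are linearly independent over $\mathbb{Q}$, then for a
suitable numbering $-\varepsilon(\log|x_j|,\log|y_j|)\to(X_j,Y_j)$ as
$\varepsilon\to+0$. Thus $\psi$ is the unique continuous extension of this
limit.
\end{proposition}

\begin{proof}
The $X_j$ are the break points of $G_{1,g}=G_B$, so the claim for $x_j$ follows
from the Newton polygon of $\Delta_{1,g}$.

By \eqref{eq:contract}, the particles $n<n'$ that meet at $P_j$ have opposite
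parity, and $X_j=B_{n+1}-B_{n+2}+\dots+B_{n'}$. Let $2m-1$ be the odd one. Then
$X_j$ involves $B_{2m-1}$ or $B_{2m}$, so it is not a break point of $G_{1,m-1}$
or $G_{m+1,g}$.

At $x=x_j$, the sequences $\Delta_{1,k-1}$ and $b_1\cdots b_k\Delta_{k+1,g}$
($1\le k\le g$) both solve $v_{k+1}=(x+a_k)v_k-b_kv_{k-1}$ with $v_0=0$. They
are therefore proportional:
$$
 y_j\,\Delta_{1,m-1}(x_j)=b_1\cdots b_m\,\Delta_{m+1,g}(x_j).
$$
A single power of $x_j$ dominates in each determinant, so
$-\varepsilon\log|y_j|\to Y^m(X_j)=Y_j$.
\end{proof}

\begin{example}
For $g=1$ we get $\psi(B)=(\min[W_1,Q_2],\,Q_1+W_1)$. For $g=2$ put
$A_m=\min[W_m,Q_{m+1}]$. Lemma \ref{lem:interp} and \eqref{eq:traj} give
\begin{gather*}
 X_1=\min[A_1,A_2],\qquad X_1+X_2=\min[W_1+W_2,\,W_1+Q_3,\,Q_2+Q_3],\\
 (Y_1,Y_2)=(Q_1+W_1+X_1,\ C_{-1}-Q_3-W_3-X_1)\quad\text{if }A_1<A_2,
\end{gather*}
and the two heights are exchanged if $A_2<A_1$. Extended by continuity, these
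are the maps of \cite[\S3.4, \S3.5]{IT08}. For $g=3$, the functions
\eqref{eq:traj} are the three expressions for the heights in
\cite[\S3.6]{IT08}.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Time evolution on the Jacobian}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $s$ be the shift $(Q_j,W_j)\mapsto(Q_{j+1},W_{j+1})$. It clearly preserves
the quantities \eqref{eq:C}. In this section we use the known fact that $T$
preserves them too \cite[\S2.2]{Ta14}.

\begin{theorem}\label{thm:linear}
For generic $C$ we have, on $\T_C$,
$$
 \pi\circ T=\pi+(\lambda_1-\lambda_0,\dots,\lambda_g-\lambda_{g-1}),\qquad
 \pi\circ s=\pi-(p_0,0,\dots,0).
$$
\end{theorem}

The first formula was conjectured in \cite[\S3.3]{IT08}, and the same two
vectors appear in the theta function solution of \cite{IT09a}. We follow the
classical argument of Flaschka and McLaughlin \cite{FM76}, in which the points
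of the divisor serve as canonical coordinates.

\subsection{Invariant two-form}

Put $q_j=Q_1+\dots+Q_j$, and on $\A$ let
$$
 \omega=\sum_{j=1}^{g+1}dW_j\wedge dq_j .
$$
This form is nondegenerate, since $dq_{g+1}=0$ and $(W_j,q_j)_{j\le g}$ are
coordinates on $\A$. We cut $\A$ by finitely many hyperplanes into closed
$2g$-dimensional cells on which the piecewise-linear functions in question are
affine. Identities of forms are meant on each cell.

\begin{lemma}\label{lem:omega}
We have $\omega=\sum_jdX_j\wedge dY_j$ and $T^*\omega=s^*\omega=\omega$.
\end{lemma}

\begin{proof}
Add $X_1$ to the first entry of $B'$. The resulting state has the same
$\sum Q_j$ as $B$, and its divisor is $P_2+\dots+P_g$. Let $\omega'$ be its
form. If $B_i=W_m$, its pairs $(W,q)$ are $(W_j,q_j+X_1)$ for $j<m$ and
$(W_j,q_j)$ for $j>m$. Hence
$$
 \omega-\omega'=dX_1\wedge d(q_m+W_1+\dots+W_{m-1})=dX_1\wedge dS_{i-1}.
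$$
If $B_i=Q_{m+1}$, the pairs are the same except that $W_{m+1}$ becomes
$W_m-X_1+W_{m+1}$. Hence
$$
 \omega-\omega'=dX_1\wedge d(q_{m+1}+W_1+\dots+W_m)=dX_1\wedge dS_i .
$$
Both expressions equal $dX_1\wedge dY_1$ by \eqref{eq:first}, and the first
claim follows by induction.

Since $dq_j$ is periodic in $j$ and $\sum dW_j=0$, we have $s^*\omega=\omega$.
For $T$, put $\rho_j=Q_j+r_{j-1}$. From $\sum Q_j<\sum W_j$ we get
$r_j=\max[0,\rho_j-W_j]$. So \eqref{eq:toda} becomes
$$
 \hat q_j=q_j+r_0-r_j,\qquad \hat W_j=W_j+\rho_{j+1}-\rho_j,
$$
and on each cell either $r_j=0$ or $\hat W_j=Q_{j+1}$. Summation by parts gives
$$
 T^*\omega=\sum_j d\hat W_j\wedge(dq_j-dr_j)
 =\omega-\sum_j d\rho_{j+1}\wedge dQ_{j+1}-\sum_j dQ_{j+1}\wedge dr_j=\omega .
$$
\end{proof}

\subsection{Proof of Theorem \ref{thm:linear}}

Let $U$ be $T$ or $s$. Let $B$ vary in the open subset of $\A$ where $C(B)$ is
generic. Put $H_k=C_{g+1-k}(B)$ and $H_0=0$, so that the curve varies with
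$H=(H_1,\dots,H_g)$. Refine the cells so that each point of $\psi(B)$ and of
$\psi(UB)$ stays on one edge of the curve.

The rails of $\alpha_k$ are $Y=H_k+(g+1-k)X$ and $Y=L-H_k-(g+1-k)X$, and the
rung $e_k$ is $X=H_{k+1}-H_k$. Let $\theta$ be $X$ on a rail and $Y$ on a rung.
Let $\sigma_k\in\{0,\pm1\}$ be the coefficient in $\alpha_k$ of the edge,
oriented by $\theta$. In all three cases a point on the edge satisfies
$$
 dX\wedge dY=\sum_{k=1}^g\sigma_k\,d\theta\wedge dH_k .
$$
Let $z_k$ and $\hat z_k$ be the sums of $\sigma_k\theta$ over the points of
$\psi(B)$ and of $\psi(UB)$. Up to functions of $H$, the vectors $z$ and
$\hat z$ represent $\pi(B)$ and $\pi(UB)$. By Lemma \ref{lem:omega},
$$
 \sum_k dz_k\wedge dH_k=\omega=U^*\omega=\sum_k d\hat z_k\wedge dH_k .
$$
As $\omega$ is nondegenerate, $(z,H)$ are affine coordinates on the cell, and
comparing coefficients gives $\partial\hat z_k/\partial z_l=\delta_{kl}$. So
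$\hat z-z$ depends only on $H$. It follows that $\pi\circ U-\pi$ takes finitely
many values on $\T_C$. It is continuous, and $\T_C$ is connected by Theorem
\ref{thm:main}. Hence it is constant.

To find the constants, take
$B=(\lambda_0,\lambda_0,\lambda_1,\lambda_1,\dots,\lambda_g,\lambda_g+p_g)\in\A$.
All $r_j$ vanish, so
$TB=(\lambda_0,\lambda_1,\lambda_1,\dots,\lambda_g,\lambda_g,\lambda_0+p_g)$.
Apply \eqref{eq:first}--\eqref{eq:rec} with $i=1$ at every step, except that
$i=2g$ at the first step for $sB$. We obtain
\begin{align*}
 \psi(B)&=O_0+O_1+\dots+O_{g-1},\\
 \psi(TB)&=O_1+\dots+O_{g-1}+O_g,\\
 \psi(sB)&=O_0'+O_1+\dots+O_{g-1}.
\end{align*}
In particular $B\in\T_C$, by Proposition \ref{prop:image}. The two constants are
thus the pairings of the $\alpha_k$ with the lower rail from $O_0$ to $O_g$ and
with the rung from $O_0$ to $O_0'$. These are the vectors in the theorem. \qed

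\begin{thebibliography}{99}

\bibitem{ABKS14}
Y.~An, M.~Baker, G.~Kuperberg and F.~Shokrieh,
{\it Canonical representatives for divisor classes on tropical curves and the
Matrix-Tree Theorem}, Forum Math. Sigma {\bf 2} (2014), e24; arXiv:1304.4259.

\bibitem{FM76}
H.~Flaschka and D.~W.~McLaughlin,
{\it Canonically conjugate variables for the Korteweg-de Vries equation and the
Toda lattice with periodic boundary conditions},
Progr. Theoret. Phys. {\bf 55} (1976), 438--456.

\bibitem{G26}
T.~George,
{\it Tropicalization of Fock's inverse spectral transform}, arXiv:2609.06241.

\bibitem{IT08}
R.~Inoue and T.~Takenawa,
{\it Tropical spectral curves and integrable cellular automata},
Int. Math. Res. Not. IMRN (2008), rnn019; arXiv:0704.2471.

\bibitem{IT09a}
R.~Inoue and T.~Takenawa,
{\it A tropical analogue of Fay's trisecant identity and the ultra-discrete
periodic Toda lattice},
Comm. Math. Phys. {\bf 289} (2009), 995--1021; arXiv:0806.3318.

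\bibitem{IT09b}
R.~Inoue and T.~Takenawa,
{\it Tropical Jacobian and the generic fiber of the ultra-discrete periodic
Toda lattice are isomorphic},
RIMS K\^oky\^uroku Bessatsu {\bf B13} (2009), 175--190; arXiv:0902.0448.

\bibitem{IwTo07}
S.~Iwao and T.~Tokihiro,
{\it Ultradiscretization of the theta function solution of pd Toda},
J. Phys. A {\bf 40} (2007), 12987--13021.

\bibitem{KNTW17}
S.~Kakei, J.~J.~C.~Nimmo, S.~Tsujimoto and R.~Willox,
{\it Linearization of the box-ball system: an elementary approach},
arXiv:1709.10195.

\bibitem{KS09}
A.~N.~Kirillov and R.~Sakamoto,
{\it Relationships between two approaches: rigged configurations and
10-eliminations}, arXiv:0902.2286.

\bibitem{KTT06}
A.~Kuniba, T.~Takagi and A.~Takenouchi,
{\it Bethe ansatz and inverse scattering transform in a periodic box-ball
system}, Nuclear Phys. B {\bf 747} (2006), 354--397.

\bibitem{MIT06}
J.~Mada, M.~Idzumi and T.~Tokihiro,
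{\it On the initial value problem of a periodic box-ball system},
J. Phys. A {\bf 39} (2006), L617--L623.

\bibitem{MZ08}
G.~Mikhalkin and I.~Zharkov,
{\it Tropical curves, their Jacobians and theta functions},
Contemp. Math. {\bf 465} (2008), 203--230.

\bibitem{vM76}
P.~van Moerbeke,
{\it The spectrum of Jacobi matrices}, Invent. Math. {\bf 37} (1976), 45--81.

\bibitem{Ta14}
T.~Takagi,
{\it Combinatorial aspects of the conserved quantities of the tropical periodic
Toda lattice}, J. Phys. A {\bf 47} (2014); arXiv:1401.3395.

\bibitem{YYT03}
D.~Yoshihara, F.~Yura and T.~Tokihiro,
{\it Fundamental cycle of a periodic box-ball system},
J. Phys. A {\bf 36} (2003), 99--121.

\end{thebibliography}

\end{document}
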